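# Gravitational waves from inspiraling compact binaries: Post-Newtonian waveforms of arbitrary order as search templates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how effective post-Newtonian templates become as their order grows. The reference signal is that of a small mass spiraling adiabatically around a nonrotating black hole, with every multipole included. We prove that an explicit resummation of the terms through $v^N$ gives a fitting factor of at least $1-\exp(-N^\gamma)$, for any $\gamma<1$ and all large $N$. This holds for every binary, up to the innermost stable circular orbit. We also prove that the unresummed series for the total energy flux diverges at every $v>0$, and we find the exact growth rate of its coefficients. As a consequence, the fitting factor of the usual restricted Taylor templates tends to zero along a sequence of orders.

## I. Introduction

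Searches for inspiraling compact binaries correlate the detector output with model waveforms, or templates. Analytical templates rest on the post-Newtonian (PN) expansion in the orbital velocity $v$. It is therefore natural to ask whether carrying this expansion further must produce better templates.

The quality of a template family $h(\boldsymbol\theta)$ for a signal $s$ is measured by Apostolatos' fitting factor [1],

$$
{\rm FF}=\sup_{\boldsymbol\theta}\frac{(s|h)}{\sqrt{(s|s)(h|h)}},\qquad 
(s|h)=4\,{\rm Re}\int_{f_1}^{f_2}\frac{\overline{\tilde s(f)}\,\tilde h(f)}{S_n(f)}\,df. \tag{1}
$$

We allow any band $0<f_1<f_2<\infty$ in which the signal is nonzero, and any noise density $S_n$ that is continuous and positive there.

Droz and Poisson [2] took $s$ from black-hole perturbation theory [3] and evaluated Eq. (1) numerically for 2PN templates. With higher modes in the signal, they found values from 86.6% to 95.2% for five binaries. Padé and factorized resummations later improved the templates [4]. Fujita [5] obtained the flux to 22PN order, with a relative error near $10^{-5}$ at the innermost stable circular orbit (ISCO), and Varma *et al.* [6] tested the corresponding waveforms. Cipriani *et al.* [7] reached 30PN order and developed very accurate resummations.

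The closest work is that of Parra-Martinez and Zhou [8], who computed the modes $l=m=2,\dots,5$ to 500PN order. They found that the convergence of a mode is limited by a branch point of the renormalized angular momentum [9], although the mode itself is regular there, and they resummed past that point. For a nonrotating hole, the quadrupole series converges well beyond the ISCO.

These accuracy statements are numerical, and they involve finitely many orders and multipoles. The phase of the signal depends on the flux summed over all multipoles. The known terms of that sum have been read both as an asymptotic series [10] and as a series that converges up to the light ring [11]. We know of no proof of either behavior.

In this paper we treat all orders and all multipoles. Write the PN series of the flux to infinity, divided by its Newtonian value, as

$$
P(v)\sim\sum_{n\ge0}p_n(\ln v)\,v^n, \tag{2}
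$$

where the $p_n$ are polynomials. The signal is specified in Sec. II, and two template families in Sec. III. Both families use only the terms through $v^N$. In Sec. IV we prove the following results.

**Theorem 1.** *Fix the masses, the inclination, the noise and any $\gamma<1$. For all sufficiently large $N$, the resummed templates satisfy*
$$
{\rm FF}\ge 1-\exp(-N^{\gamma}).
$$

**Theorem 2.** *For every real $L$,*
$$
\limsup_{n\to\infty}\Big(\frac{\ln n}{n}\Big)^{1/6}|p_n(L)|^{1/n}=\Big(\frac{5}{4e}\Big)^{1/6}. \tag{3}
$$
*In particular, the series (2) diverges for every $v>0$.*

**Theorem 3.** *For the restricted Taylor templates, with total mass in any compact subset of $(0,\infty)$, $\liminf_{N\to\infty}{\rm FF}=0$.*

Our main conclusion is that the 90% mark of Ref. [2] can be replaced by any figure below 100% using PN data alone, provided that the series is resummed. We do not estimate how large $N$ must be. We work at leading order in the mass ratio, and leave out spins and the horizon flux. We set $G=c=1$.

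## II. Reference signal

Let $M$ be the total mass and $\eta\le1/4$ the symmetric mass ratio. Following Ref. [2], we define the signal by the stationary-phase expression

$$
\tilde s(f)\propto\sum_{l\ge2}\sum_{m=1}^{l}\Big[\frac{Q(v)}{m v^{11}P(v)}\Big]^{1/2}A_{lm}(v)\,e^{im\Psi(v)}S_{lm}(\theta),
\qquad
\Psi(v)=\frac{5}{32\eta}\int_{v_0}^v\frac{(v^3-v'^3)\,Q(v')}{v'^9P(v')}\,dv'. \tag{4}
$$

Here $v=(2\pi Mf/m)^{1/3}$, $Q=(1-6v^2)(1-3v^2)^{-3/2}$, and $v_0\le6^{-1/2}$ is a positive constant. The angular factors $S_{lm}$ are $O(l^{1/2})$. We keep every $l$, and end each harmonic at the ISCO, $v=6^{-1/2}$.

We use the Regge-Wheeler form of the perturbation equations, which gives the same waves as the Teukolsky equation. Let $x$ be the radial coordinate in units of $2M$, and put

$$
\Delta=1-1/x,\quad x_0=1/(2v^2),\quad \epsilon=2mv^3,\quad \Lambda=l+\tfrac12,\quad \kappa=\epsilon/\Lambda .
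$$

The homogeneous equation is

$$
\Delta(\Delta X')'+\Big[\epsilon^2-\Delta\Big(\frac{l(l+1)}{x^2}-\frac{3}{x^3}\Big)\Big]X=0. \tag{5}
$$

The solution $X_{\rm in}$ is $(x-1)^{-i\epsilon}$ times a function holomorphic at $x=1$. The solution $X_{\rm up}$ is asymptotic to $e^{i\epsilon x}(\kappa x)^{i\epsilon}$ as $x\to\infty$ with $0\le\arg(\kappa x)\le\pi/2$. We write $W(X_1,X_2)=\Delta(X_1X_2'-X_2X_1')$ and $W=W(X_{\rm in},X_{\rm up})$.

Integrating the point-particle sources [12] against the Green's function gives

$$
G_{lm}=\frac{DX_{\rm in}}{W},\qquad P=\sum_{lm}\frac{c_{lm}\,G_{lm}G_{lm}^*}{1-3v^2},\qquad A_{lm}=\frac{\mathcal N_{lm}\,v^2\kappa^{i\epsilon}G_{lm}}{\sqrt{1-3v^2}}. \tag{6}
$$

Here $G^*(v)=\overline{G(\bar v)}$, and the constants $\mathcal N_{lm}$ have modulus proportional to $c_{lm}^{1/2}/m$. The functional $D$ is evaluated at $x_0$. Put $k=(l-1)(l+2)/2$ and $\lambda=k+3v^2$. For even $l+m$,

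$$
DX=\frac{\Delta^2}{\lambda}xX_Z'+\Big[\frac{(k+1)\Delta}{\lambda}-\frac{3v^2\Delta^2}{\lambda^2}+\frac{v^2(k+1-m^2)}{k}\Big]X_Z,\qquad c_{lm}=\frac{5\pi km^2}{k+1}|Y_{lm}|^2,
$$

where the Zerilli function $X_Z$ is given by Chandrasekhar's transformation [13],

$$
\big[k(k+1)-\tfrac32 i\epsilon\big]X_Z=\Big[k(k+1)+\frac{9\Delta}{2x(2kx+3)}\Big]X+\tfrac32\Delta X'.
$$

For odd $l+m$, $DX=(lv\Delta/k)(xX)'$, and $|Y_{lm}|$ is replaced by $|\partial_\theta Y_{lm}|/l$. The harmonics are evaluated at the equator. These formulas give the familiar leading contributions $1$ and $v^2/36$ of the $(2,2)$ and $(2,1)$ modes to $P$.

We need only two properties of the source. First, after Eq. (5) is used to remove $X''$,

$$
DX=D_0X+D_1\,xX'/l, \tag{7}
$$

where $D_0$ and $D_1$ are holomorphic and uniformly bounded for $|v|\le1/2$. For $m=l$, $D_0=1-3v^2+O(1/l)$ and $D_1=O(1/l)$. Second,

$$
c_{lm}\le Cc_{ll},\qquad C^{-1}\le c_{ll}\le Cl^3. \tag{8}
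$$

For even $l+m$ this follows from $4\pi|Y_{lm}|^2=(2l+1)\,4^{-l}\binom{l+m}{(l+m)/2}\binom{l-m}{(l-m)/2}$. The ladder relations then give the odd case.

Throughout, $C$ and $c$ denote positive constants independent of $l$, $m$ and $v$. We write $a\lesssim b$ for $a\le C^lb$, and $a\simeq b$ when this holds in both directions.

To estimate the solutions, set $x=\cosh^2(\xi/2)$ and $\chi=(\sinh\xi)^{1/2}X/x$. Equation (5) becomes

$$
\chi_{\xi\xi}=\Lambda^2(1+g)\chi,\qquad g=-\frac{\kappa^2x^3}{x-1}-\frac1{\Lambda^2}\Big[\frac4x+\frac1{16x(x-1)}\Big]. \tag{9}
$$

The functions $q=\chi_\xi/(\Lambda\chi)$ and $z=(q-1)/(q+1)$ obey

$$
q_\xi=\Lambda(1+g-q^2),\qquad z_\xi=\Lambda\big[-2z+\tfrac12g(1-z)^2\big]. \tag{10}
$$

Call a path *forward* if its unit tangent has real part at least $1/2$ and $|g|<1/2$ along it. With $\tau$ the arc length, Eq. (10) gives $d|z|/d\tau\le\Lambda(-|z|+2|g|)$ whenever $|z|\le1$. Hence, if $|z|\le1$ at the start of a forward path, it remains so, and

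$$
|z(\tau)|\le e^{-\Lambda\tau}+2\Lambda\int_0^\tau e^{-\Lambda(\tau-\tau')}|g|\,d\tau'. \tag{11}
$$

The same holds for $1/z$ on the reversed path.

Let $\mathcal S$ be the region $|v|\le v_s$, $|\arg v|\le\ln(1/|v|)$ on the Riemann surface of $\ln v$, where $v_s$ is a sufficiently small constant.

**Lemma 1.** *For $v\in\mathcal S$ there are a fixed real point $\xi_1$ and a point $\xi_2$ at which $c\le|\kappa x|\le C$, with the following properties. Normalize $X_{\rm in}=1$ at $\xi_1$. At $x_0$ and on the segments $\xi_{1,2}+i[0,2\pi]$,*

$$
|q_{\rm in}-1|,\ |q_{\rm up}+1|\le\tfrac1{10},\qquad |X_{\rm in}|\simeq|x|^{l+1},\qquad|X_{\rm up}|\simeq|\kappa x|^{-l}. \tag{12}
$$

*At $x_0$, $q_{\rm in}\to1$ and $q_{\rm up}\to-1$ uniformly as $v\to0$. On the first segment, $q_{\rm in}=1+O(1/l)$ if $\epsilon^2=O(l)$. Finally,*

$$
|W|\simeq|\kappa|^{-l},\qquad |G_{lm}|\lesssim|v|^{l-2}. \tag{13}
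$$

*Proof.* We first find a starting point for $X_{\rm in}$. On the broken line $-1\to i\to1$ in the $\xi$ plane, $|x|\le\cosh^2\frac12$ and $|x-1|\ge\sin^2(8^{-1/2})$, so $|x^3/(x-1)|<17.2$. This line is therefore forward when $|\kappa|\le0.16$ and $l$ is large.

The horizon condition makes $q_{\rm in}$ an odd meromorphic function of $\xi$, so $z_{\rm in}(-1)=1/z_{\rm in}(1)$. If $|z_{\rm in}(1)|>1$, then $|z_{\rm in}(-1)|<1$, and propagation along the line gives a contradiction. Thus

$$
|z_{\rm in}(1)|\le1. \tag{14}
$$

For small $v_s$ this bound propagates to any fixed large real $\xi_0$. For the finitely many remaining $l$, the bound at $\xi_0$ follows by continuity from $\epsilon=0$. There $X_{\rm in}\propto x^3\,{}_2F_1(2-l,l+3;5;x)$ is a polynomial of degree $l+1$, so $z_{\rm in}\to0$ as $\xi\to\infty$.

For $X_{\rm up}$, follow the ray $\kappa x=iy$, $y>0$. The function $U=\Delta^{1/2}X_{\rm up}$ satisfies $U_{yy}=\Lambda^2[1-2i\kappa/y+O(y^{-2})]U$. Writing $U_y/(\Lambda U)=-1+i\kappa/y+r$, we find

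$$
r_y/\Lambda=2(1-i\kappa/y)r-r^2+O(y^{-2}),\qquad r(\infty)=0.
$$

Integration inward gives $|r|\le C/y^2$ for $y\ge y_0$, a large constant. So $|X_{\rm up}|\simeq1$ and ${\rm Re}\,q_{\rm up}<0$ at $y_0$.

From there, move left at constant ${\rm Im}\,\xi$ to a point $\xi_3$ where $|\kappa x|$ is a small constant. On this segment ${\rm Re}(1+g)>0$, so

$$
({\rm Re}\,\bar\chi\chi_\xi)_\xi=|\chi_\xi|^2+\Lambda^2{\rm Re}(1+g)|\chi|^2>0.
$$

Hence ${\rm Re}\,q_{\rm up}<0$, that is $|1/z_{\rm up}|<1$, at $\xi_3$. Over any bounded length on which $g$ is bounded, Gronwall's inequality shows that the norm of $(\chi,\chi_\xi/\Lambda)$ changes by a factor $\simeq1$.

Take $\xi_1=\xi_0+4$ and $\xi_2=\xi_3-4$. We have $\xi(x_0)=-2\ln v+O(1)$ and $\xi_3=-3\ln v+\ln(l/m)+O(1)$. The straight paths from $\xi_0$ to each point named in the lemma, and from that point to $\xi_3$, thus have slopes below $\sqrt3$.

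On these paths $|g|\le C(|\kappa x|^2+l^{-2}|x|^{-1})$, which is small and has a bounded integral. Equation (11) gives all the statements about $q$. It also bounds $\int|q\mp1|\,d\tau$ after the first unit of length, and integrating $\chi_\xi/\chi=\Lambda q$ completes Eq. (12).

Equation (13) follows from Eq. (7) and

$$
W=\Lambda\Delta\,(d\xi/dx)\,(q_{\rm up}-q_{\rm in})X_{\rm in}X_{\rm up}. \tag{15}
$$

The Frobenius series of $X_{\rm in}$ can be singular at isolated values of $\epsilon$. With our normalization these singularities are removable, because the bounds are uniform. ∎

The next estimate carries us past the ISCO, since $3/7>6^{-1/2}$.

**Lemma 2.** *There is a complex neighborhood $\mathcal U$ of $[v_s/2,3/7]$ in which every $G_{lm}$ is holomorphic and $|G_{lm}|\le Ce^{-cl}$. Also, $P\ge c$ on $(0,3/7]$.*

*Proof.* Flux conservation gives $W\ne0$ for real $v$, so only large $l$ matters. We may assume $|\kappa|\le0.16$, so that Eq. (14) holds.

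For real $v$, convexity of $x^3/(x-1)$ gives $|g|\le9/31+o(1)$ between $\xi=1$ and $x_0$. By Eq. (11), $|z_{\rm in}(x_0)|\le2/3$ for $v$ near the interval. Thus $q_{\rm in}(x_0)$ is bounded and has positive real part. Equation (7) then gives $G_{ll}\ne0$ for large $l$. Since $P\to1$ as $v\to0$, this proves $P\ge c$.

If $|\kappa|$ is below a small constant $\kappa_0$, the estimate of $W$ in Lemma 1 still applies, since it involves only $l$ and $\kappa$. Gronwall's inequality gives $|DX_{\rm in}|\lesssim1$. Hence $|G_{lm}|\le(C\kappa_0)^l$, as required.

For real $\kappa\ge\kappa_0/2$, define

$$
\varpi(x)^2=\frac1{x(x-1)}-\frac{\kappa^2x^2}{(x-1)^2},\qquad \varpi(x_0)>0,
$$

and follow the ray $x=x_0+\tau e^{i\pi/4}$. For $\tau>0$ let $A=\arg x$ and $A'=\arg(x-1)$. Then $0<A<A'<\pi/4$, and $A'\le2A$ because $x_0>2$.

The two terms of $(e^{i\pi/4}\varpi)^2$ have arguments $\frac\pi2-A-A'$ and $-\frac\pi2+2A-2A'$. These lie in $(-\pi,\pi)$ and differ by less than $\pi$, so the sum avoids $(-\infty,0]$. It is nonzero and imaginary at $\tau=0$ and $\tau=\infty$. By compactness, ${\rm Re}(e^{i\pi/4}\varpi)\ge c$ on the ray, and this persists for nearby complex $\kappa$ and $x_0$.

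The Liouville-Green theorem ([14], Ch. 6, Theorem 11.1) gives a relative error $O(1/\Lambda)$ along a path on which ${\rm Re}\int\varpi\,dx$ is monotonic and the error-control function has bounded variation. The latter holds here because the ray stays away from turning points and $\varpi\to-i\kappa$. Hence, at $x_0$, $q_{\rm up}=-(1+g)^{1/2}+O(1/l)$ and

$$
|X_{\rm up}|\ge c\,e^{\Lambda{\rm Re}\,I},\qquad I=\lim_{x\to\infty}\Big[\int_{x_0}^x\varpi\,dx'+i\kappa x+i\kappa\ln(\kappa x)\Big].
$$

For real parameters all turning points are real. Moving the ray to the real axis gives ${\rm Re}\,I=\int_{x_0}^{x_+}\varpi\,dx>0$, where $x_+$ is the outer turning point. By continuity, ${\rm Re}\,I\ge c$ nearby. Equations (7) and (15) finish the proof. ∎

## III. Templates

The *restricted Taylor templates* continue the family of Ref. [2] to higher orders, with test-mass coefficients. Expand $Q/P$ formally as $\sum d_n(\ln v)v^n$, and let $\Psi_N$ be the phase in Eq. (4) with this sum truncated at $n=N$. Then

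$$
\tilde h(f)\propto f^{-7/6}e^{i\psi(f)},\qquad \psi=2\pi ft_c-\phi_c+2\Psi_N\big((\pi Mf)^{1/3}\big), \tag{16}
$$

with free parameters $t_c$, $\phi_c$, $M$ and $\eta$.

For the *resummed templates* we use re-expansion in a conformal variable, a classical device [15]. Let $P^{(N)}$ and $G^{(N)}_{lm}$ be the PN series of $P$ and $G_{lm}$ truncated after $v^N$. Introduce

$$
u=1-\Big[\frac{\ln(3/(7v))}{\ln N}\Big]^{\ln\ln N}. \tag{17}
$$

Let $\hat P$ and $\hat G_{lm}$ be the Taylor polynomials of degree $N$ of $P^{(N)}$ and $G_{lm}^{(N)}$ about $u=0$. The templates are given by Eq. (4), with $l\le N+2$, with $\hat P$ in place of $P$, and with $\hat G_{lm}$ in place of $G_{lm}$ in $A_{lm}$. Their parameters are $M$, $\eta$, $\theta$, and shifts of time and orbital phase.

To control either family we must separate the powers of $v$ from its logarithms. Let $\mathsf M$ be the monodromy operator on solutions of Eq. (5), $(\mathsf MX)(x)=X(e^{2\pi i}x)$ for $|x|>1$. It preserves Wronskians, and its trace $2\cos2\pi\delta$ is entire in $\epsilon^2$. The trace is real for real $\epsilon$, because conjugation turns $\mathsf M$ into $\mathsf M^{-1}$. The number $l+\delta$ is the renormalized angular momentum [9,16]. On the branch with $\delta=0$ at $\epsilon=0$, put

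$$
\mathsf K=\frac{\delta\,(\mathsf M-\cos2\pi\delta)}{i\sin2\pi\delta},\qquad\text{so that}\quad \mathsf M=e^{2\pi i\mathsf K}.
$$

We now write $w$ for a complex velocity, take $L$ as an independent variable, and set $t=L-\ln w$. Define

$$
Z_{lm}(w,L)=\frac{D\,e^{-2t\mathsf K}X_{\rm in}}{W(X_{\rm in},e^{3t\mathsf K}X_{\rm up})},\qquad F_{lm}=\frac{c_{lm}Z_{lm}Z_{lm}^*}{1-3w^2}, \tag{18}
$$

with $Z^*(w,L)=\overline{Z(\bar w,\bar L)}$. Clearly $Z_{lm}(v,\ln v)=G_{lm}(v)$.

When $w$ circles the origin, $D\to D\mathsf M^{-2}$, $X_{\rm up}\to\mathsf M^3X_{\rm up}$ and $t\to t-2\pi i$. These changes cancel, so $Z_{lm}$ is single-valued in $w$.

**Lemma 3.** *For each $l$ and $m$, $w^{2-l}Z_{lm}$ is a holomorphic function of $(w,w^6L)$ near $(0,0)$.*

*Proof.* Represent solutions by their data at $\xi_1$. At $\epsilon=0$, both the polynomial solution and the solution decaying as $x^{-l}$ are single-valued, so $\mathsf M=1$. Hence $\mathsf K/w^6$ is holomorphic near $0$.

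The functional $w^{2l+2}Dw^{2\mathsf K}$ and the vector $w^{3l}w^{-3\mathsf K}X_{\rm up}$ are single-valued, and they are bounded by Lemma 1. They are therefore holomorphic at $0$. By Eq. (13), the Wronskian of this vector with $X_{\rm in}$ does not vanish there. The remaining factors in Eq. (18) are $e^{-2L\mathsf K}$ and $e^{3L\mathsf K}$. ∎

Setting $w=v$ and $L=\ln v$, and using Eq. (13) for the high multipoles, identifies the PN series: $p_n(L)$ is the coefficient of $w^n$ in $\sum F_{lm}(w,L)$. It has degree at most $n/6$, and only $l\le n/2+2$ contributes to it.

For large $l$ we need a uniform version of Lemma 3. Define

$$
w_l=\Big(\frac{2}{15l}\Big)^{1/6},\qquad \sigma=\frac{15\epsilon^2}{8l}=\frac{m^2}{l^2}\Big(\frac{w}{w_l}\Big)^6 .
$$

Fix $0<\rho\le1/20$. A *hole* is a component of the set $|\sigma-j|<\rho$ in the $w$ plane, with $j$ a nonzero integer. Choose an *outer circle* with $4\le|w/w_l|^6\le5$ that touches no hole. This is possible: either $m^2/l^2\le1/8$ and $|\sigma|\le5/8$, or the available range of $|\sigma|$ is longer than $2\rho$. Constants may now depend on $\rho$.

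**Lemma 4.** *Let $l\ge l_0$, a large constant, and let $|L|\le8\ln(1/|w|)$. On and within the outer circle, and outside the holes, $Z_{lm}$ is holomorphic and $|Z_{lm}|\lesssim|w|^{l-C}$. On the boundary of each enclosed hole,*

$$
F_{lm}=\frac{c_{lm}}{1-3w^2}\Big[e^{2t\delta_1}GG^*-e^{4t\delta_1}\frac{\sinh2t\delta_1}{\sin2\pi\delta_1}\,(HG^*+H^*G)\Big]+O(C^ll^{-4l/3}). \tag{19}
$$

*Here $G=G_{lm}$, $H$ and $\delta_1$ are holomorphic in the hole, and $|H|\lesssim|w|^{5l}$. The function $\delta_1=-\sigma/2+O(1/l)$ depends only on $l$ and $\epsilon$, and is real for $w>0$.*

*Proof.* Write

$$
\mathsf MX_{\rm in}=aX_{\rm in}+bX_{\rm up},\qquad \mathsf MX_{\rm up}=b'X_{\rm in}+a'X_{\rm up}.
$$

Evaluate $b=W(X_{\rm in},\mathsf MX_{\rm in})/W$ at $\xi_1$, and $b'=W(\mathsf MX_{\rm up},X_{\rm up})/W$ at $\xi_2$. Lemma 1 gives $|b|,|b'|\lesssim|\kappa|^l$, so $|bb'|\lesssim|w|^{6l}$.

Next evaluate $a=W(\mathsf MX_{\rm in},X_{\rm up})/W$ at $\xi_1$, for $|w|\le2w_l$. There $q_{\rm in}-1=O(1/l)$. The sign change of $(\sinh\xi)^{1/2}$ cancels $e^{2\pi i\Lambda}=-1$. With Eq. (10) we obtain

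$$
\ln a=\Lambda\int_{\xi_1}^{\xi_1+2\pi i}(q_{\rm in}-1)\,d\xi+O(1/l)=\frac\Lambda2\int_{\xi_1}^{\xi_1+2\pi i}g\,d\xi+O(1/l).
$$

The mean of $x^3/(x-1)=x^2+x+1+1/(x-1)$ over this segment is $\frac38+\frac12+1=\frac{15}8$. Thus $a=e^{2\pi i\delta_0}$, where $\delta_0$ is holomorphic and

$$
\delta_0=-\sigma/2+O(1/l). \tag{20}
$$

Since $aa'-bb'=1$, we have $\cos2\pi\delta=\cos2\pi\delta_0+O(bb')$. Outside the holes, $\delta_0^{-1}\sin2\pi\delta_0$ is bounded away from zero. There is consequently a unique root $\delta^2$ near $\sigma^2/4$. It is holomorphic and single-valued, and $\delta^2=\delta_0^2+O(bb')$.

Now $e^{\tau\mathsf K}=\cosh\tau\delta+\delta^{-1}\mathsf K\sinh\tau\delta$ gives

$$
e^{\tau\mathsf K}X_{\rm in}=\big[e^{\tau\delta_0}+O(bb'e^{C|\tau|})\big]X_{\rm in}-ib\,\frac{\sinh\tau\delta}{\sin2\pi\delta}X_{\rm up}.
$$

Apply this to the numerator of Eq. (18) and to its denominator, which equals $W(e^{-3t\mathsf K}X_{\rm in},X_{\rm up})$. Because $|t|\le10\ln(1/|w|)$, the denominator does not vanish, and

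$$
Z_{lm}=e^{t\delta_0}G-e^{3t\delta_0}\frac{\sinh2t\delta_0}{\sin2\pi\delta_0}H+O(C^l|w|^{7l-C}),\qquad H=-\frac{ib\,DX_{\rm up}}{W}. \tag{21}
$$

Lemma 1 gives $|H|\lesssim|\kappa/x_0|^l\lesssim|w|^{5l}$, and the bound on $Z_{lm}$ follows.

On the boundary of a hole, $|w|^6$ is comparable to $1/l$. Since $\delta=\delta^*$, both $\delta_0$ and $\delta_0^*$ equal $\delta+O(C^l|w|^{6l})$ there. Replacing them by $\delta_1=(\delta_0+\delta_0^*)/2$ and forming $ZZ^*$ gives Eq. (19). ∎

## IV. Computing the fitting factor

We begin with the resummed templates.

*Proof of Theorem 1.* The disk $|u|<1$ corresponds to part of the wedge $|\arg\ln(3/(7v))|<\pi/(2\ln\ln N)$. For large $N$ this wedge lies in $\mathcal S\cup\mathcal U$. By Lemmas 1 and 2, $P$ and all the $G_{lm}$ are therefore holomorphic and uniformly bounded in the disk. Their Taylor polynomials of degree $N$ have errors at most $C|u|^{N+1}/(1-|u|)$.

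For $3/(7N)\le v\le6^{-1/2}$ we have $u\ge0$ and

$$
1-u\ge(c/\ln N)^{\ln\ln N}=N^{-o(1)}.
$$

On this interval the errors are thus at most $\exp(-N^{1-o(1)})$.

We next compare these exact Taylor polynomials with $\hat P$ and $\hat G_{lm}$. For $|u|\le1/2$, we have $|v|=N^{-1+o(1)}$ and $|\ln v|\le2\ln N$. Put $L=\ln v$. For $l\le N+2$, Lemmas 3 and 4 show that $Z_{lm}(w,L)$ is holomorphic and uniformly bounded in $|w|\le N^{-1/4}$. Cauchy's estimate at $w=v$, together with Eqs. (8) and (13), gives

$$
|P-P^{(N)}|,\ |G_{lm}-G_{lm}^{(N)}|\le N^{-N/2}\qquad(|u|\le1/2).
$$

The coefficients of $u^j$, $j\le N$, therefore differ by at most $2^NN^{-N/2}$. Altogether,

$$
|\hat P-P|,\ |\hat G_{lm}-G_{lm}|\le\exp(-N^{1-o(1)})\qquad\text{for } 3/(7N)\le v\le6^{-1/2}. \tag{22}
$$

Give the template the parameters of the signal. Within the band, every harmonic with $m\le N+2$ has $v\ge cN^{-1/3}$, so Eq. (22) applies. Since $P\ge c$, each amplitude and each phase in Eq. (4) is in error by at most $N^C\exp(-N^{1-o(1)})$. The omitted modes contribute $O(e^{-cN})$, by Lemmas 1 and 2. Hence

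$$
1-{\rm FF}\le\frac{(s-h|s-h)}{(s|s)}\le\exp(-N^{1-o(1)}).\qquad∎
$$

For the Taylor templates we must find what the holes contribute to $p_n$. Fix a real $L$, on which constants may now depend. Call the hole with $j=1$ on the positive axis the *principal hole*.

By Rouché's theorem, $\delta_1+\frac12$ has exactly one zero in the principal hole. The zero is simple, and it is real by symmetry. It lies at $w_{lm}=(\epsilon_l/2m)^{1/3}$, where $\epsilon_l^2=8l/15+O(1)$ does not depend on $m$. Let $-R_{lm}$ be the residue there of $dw/w$ times the explicit part of Eq. (19).

**Lemma 5.** *For large $l$, $R_{ll}\ge C^{-l}l^{-l}$. Whenever the principal hole lies within the outer circle, $R_{lm}$ is real and $|R_{lm}|\le CR_{ll}$.*

*Proof.* Take $\epsilon=\epsilon_l$. At the horizon, $X_{\rm in}\sim Be^{-i\epsilon x_*}$ with $x_*=x+\ln(x-1)$. Thus $W(X_{\rm in},\bar X_{\rm in})=2i\epsilon|B|^2$.

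In the basis $(X_{\rm in},\bar X_{\rm in})$, the monodromy $\mathsf M_1$ about $x=1$ is ${\rm diag}(e^{2\pi\epsilon},e^{-2\pi\epsilon})$. The operator $\mathsf M\mathsf M_1^{-1}$ is a monodromy about $x=0$. The exponents there are $-1$ and $3$, so its trace is $2$. The diagonal entries $\mu,\mu'$ of $\mathsf M$ in this basis therefore satisfy

$$
\mu+\mu'=2\cos2\pi\delta=-2+o(1),\qquad \mu e^{-2\pi\epsilon}+\mu'e^{2\pi\epsilon}=2 .
$$

As $\epsilon_l\to\infty$, it follows that $\mu=-2+o(1)$. On the other hand,

$$
\mu=a+\frac{b\,W(X_{\rm up},\bar X_{\rm in})}{2i\epsilon|B|^2},\qquad a=-1+o(1).
$$

Hence $-ib\,W(\bar X_{\rm in},X_{\rm up})=2\epsilon|B|^2[1+o(1)]$. We evaluate this Wronskian at $x_0$ with Lemma 1, and use Eq. (7). The result is

$$
H\bar G=-\frac{\epsilon\,x_0|B|^2}{l\,|W|^2}\,\vartheta_{lm},\qquad |\vartheta_{lm}|\le C,\quad\vartheta_{ll}\to1 .
$$

At the pole, $t\to+\infty$ with $l$, so $e^{4t\delta_1}\sinh2t\delta_1=-\frac12we^{-L}[1+o(1)]$. Equation (20) and Cauchy's estimate give $w\,\partial_w\sin2\pi\delta_1=6\pi+o(1)$. Therefore

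$$
R_{lm}=\frac{e^{-L}\epsilon_l}{12\pi l}\,\Big|\frac BW\Big|^2\,\frac{c_{lm}\,{\rm Re}\,\vartheta_{lm}}{w_{lm}}\,[1+o(1)]. \tag{23}
$$

The ratio $B/W$ does not depend on $m$, and $w_{lm}\ge w_{ll}$. Equation (8) thus gives $|R_{lm}|\le CR_{ll}$.

Since $|W|^{-2}\simeq l^{-l}$, it remains to show that $|B|\ge C^{-l}$. The function $e^{i\epsilon x_*}X_{\rm in}$ satisfies a Volterra equation with free term $B$ and a kernel bounded by $Cl^2(x_*-x_*')e^{x_*'}$. Iteration bounds it by $|B|\sum_j(Cl^2e^{x_*})^j/(j!)^2$. At $\xi_1$ this gives $1\le C^l|B|$. ∎

*Proof of Theorem 2.* The holes lie in twelve directions, and their contributions to a single $p_n$ could cancel. We therefore use an average of coefficients that favors the positive direction. Put

$$
l_*=\frac{n}{6\ln n},\quad w_*=w_{l_*}=\Big(\frac{4\ln n}{5n}\Big)^{1/6},\quad\zeta=\frac w{w_*},\quad \varphi(w)=\zeta^{-n}\Big(\frac{1+\zeta}2\Big)^J,
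$$

where $J=\lfloor\alpha n\rfloor$ and $0\le\alpha\le1/2$. On a small circle about the origin,

$$
E_n\equiv2^{-J}\sum_{j=0}^J\binom Jj\,p_{n-j}(L)\,w_*^{\,n-j}=\sum_{l\le n/2+2}\sum_m\oint F_{lm}\,\varphi\,\frac{dw}{2\pi iw}. \tag{24}
$$

By Lemma 3, the modes $l<l_0$ contribute $O((Cw_*)^{n/2})$, which is negligible. For each other mode, replace the contour by the outer circle minus the boundaries of the enclosed holes. There are $O(n^2)$ contours in all.

On the outer circle, $|F_{lm}|\lesssim l^{-l/3}$. Around a hole, the first term of Eq. (19) integrates to zero. The second is $\lesssim l^{-l}$, and the remainder is $\lesssim l^{-4l/3}$.

Set $r=|\zeta|^{-6}$ and $\hat l=l/l_*$. Then $\hat l\ge4r$ on an outer circle, and $\hat l\ge(|j|-\rho)r$ on a hole. For fixed $0<\beta'<\beta$, uniformly in $l$,

$$
C^ll^{-\beta l}\le\exp[-\beta'\hat l\,n/6+o(n)].
$$

To see this, note that $\hat ln/6=l\ln n$, and separate the cases $l\le n^{1-c}$ and $l>n^{1-c}$ with $c$ small. Each integral is thus at most $\exp[\frac n6\sup\Phi+o(n)]$, where

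$$
\Phi=\ln r-\beta r+\frac{6J}{n}\ln\Big|\frac{1+\zeta}2\Big|. \tag{25}
$$

We may take $\beta=5/4$ for the outer circles, the remainders and the holes with $|j|\ge2$. We may take $\beta=1-2\rho$ for the holes with $|j|=1$.

For $\alpha=0$, $\sup\Phi\le-1-\ln\beta$ and $E_n=p_nw_*^n$. Letting $\rho\to0$ yields

$$
\limsup\,w_*|p_n|^{1/n}\le e^{-1/6}. \tag{26}
$$

Now take $\alpha>0$ small. The last term of Eq. (25) is at most $\alpha\max(0,-\ln r)$. Three groups of contributions are then $O(e^{-(1+c)n/6})$:

1. *Those with $\beta=5/4$.* The supremum is $-1-\ln\frac54$ at $\alpha=0$, and it stays below $-1$ for small $\alpha$.
2. *Nonprincipal holes with $|j|=1$.* Here $|\arg\zeta|\ge\pi/7$, so the last term of Eq. (25) is strictly negative near $r=1$. Away from $r=1$, $\ln r-r$ is strictly below $-1$. Hence $\sup\Phi<-1$ if first $\alpha$ and then $\rho$ are chosen small.
3. *Principal holes with $\hat l>2$.* Here $\ln r-\beta r$ can be replaced by $\ln r-0.95\,\hat l$. Since $r\le\hat l/0.95$, this is below $-1.1$, and the bound stays below $-1$ for small $\alpha$.

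What remains is $\sum R_{lm}\varphi(w_{lm})$, taken over the enclosed principal holes with $l_0\le l\le2l_*$. The hole with $m=l$ is always enclosed. Since $\zeta^{n-J}\varphi$ decreases on the positive axis and $w_{lm}=(l/m)^{1/3}w_{ll}$,

$$
\frac{\varphi(w_{lm})}{\varphi(w_{ll})}\le\Big(\frac ml\Big)^{n/6}\le n^{-(l-m)/2}.
$$

By Lemma 5, for large $n$ the sum over $m$ is at least $\frac12R_{ll}\varphi(w_{ll})$ for each such $l$. All these sums are positive, so different multipoles cannot cancel. Keeping only $l=\lfloor l_*\rfloor$, for which $w_{ll}/w_*\to1$, we obtain

$$
E_n\ge e^{-n/6-o(n)}. \tag{27}
$$

Suppose that the left side of Eq. (26) were less than some $K<e^{-1/6}$. Because $w_*$ decreases with $n$, Eq. (24) would give $E_n\le K^{(1-\alpha)n}$ for large $n$. For small $\alpha$ this contradicts Eq. (27). So Eq. (26) is an equality, which is Eq. (3). ∎

*Proof of Theorem 3.* Let $T_N(L)=\sum_{n\le N}d_n(L)e^{nL}$. The phase of Eq. (16) satisfies

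$$
\frac{d^2\psi}{df^2}=\frac{5\pi^2M^2}{48\,\eta\,v^{11}}\,T_N(\ln v). \tag{28}
$$

For all frequencies in the band and all allowed template masses, $\ln v$ lies in a fixed compact interval $\mathcal I$.

The polynomial $d_n$ has degree at most $n/6$. Let $\Gamma_n^n$ be the sum of the moduli of its coefficients. The $\Gamma_n$ are unbounded. Otherwise $\sum d_n(0)w^n$, and with it $\sum p_n(0)w^n$, would converge near $0$, contrary to Theorem 2.

Take a sequence of $n$ along which $\Gamma_n\to\infty$ and $\Gamma_n\ge\Gamma_j$ for $1\le j\le n$. On any fixed disk, $|T_n|$ and $|T_{n-1}|$ are then at most $(C\Gamma_n)^n$.

The coefficient sum of a polynomial of degree at most $n$ is at most $C^n$ times its maximum on $\mathcal I$. Applying this to $d_n=e^{-nL}(T_n-T_{n-1})$, we find that

$$
|T_N(L_0)|\ge(\Gamma_n/C)^n
$$

for some $L_0\in\mathcal I$ and for $N=n$ or $N=n-1$.

We now use Cartan's minimum-modulus theorem ([17], Ch. I, Theorem 11). Suppose that $T$ is holomorphic and $|T|\le A|T(L_0)|$ in $|L-L_0|\le2eR$, and let $0<\mu<1$. The theorem states that

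$$
|T|\ge A^{-2-\ln(3e/2\mu)}|T(L_0)|
$$

in $|L-L_0|\le R$, outside disks whose radii sum to at most $4\mu R$.

In our case $A=C^n$. Hence $|T_N|\ge\lambda_n\equiv(\Gamma_n/C_\mu)^n$ on $\mathcal I$, except on a set of length $O(\mu)$. We may assume $\lambda_n\le|T_N(L_0)|/2$. Jensen's formula then shows that $T_N\pm\lambda_n$ have $O(n)$ zeros in $\mathcal I$. The set where $|T_N|\ge\lambda_n$ thus consists of $O(n)$ intervals.

Van der Corput's lemma [18] bounds $|\int e^{i\psi}df|$ by $8\lambda^{-1/2}$ on an interval where $|\psi''|\ge\lambda$. By Eq. (28), on every subinterval of the band,

$$
\Big|\int e^{i\psi}df\Big|\le C\mu+Cn\lambda_n^{-1/2},
$$

uniformly in the template parameters. Let $n\to\infty$ and then $\mu\to0$.

The function $\bar{\tilde s}f^{-7/6}/S_n$ can be approximated in $L^1$ by step functions, so $(s|h)\to0$ uniformly along the chosen orders. Since $(h|h)$ is constant, ${\rm FF}\to0$. ∎

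## V. Results and discussion

Theorem 1 shows that PN coefficients suffice to recover the full signal-to-noise ratio of the perturbation-theory signal, with a loss that falls faster than any power of the order. It applies to all five binaries of Ref. [2], including the $4M_\odot+30M_\odot$ system that missed the 90% mark. As in that work, the reference signal is physically reliable only for small mass ratios.

Theorems 2 and 3 show that simply adding terms does not converge to the signal. The branch points responsible are those that Parra-Martinez and Zhou [8] identified in the low multipoles. Lemma 4 places the first of them, for $m=l$, at $v^6\approx2/(15l)$, so that they accumulate at $v=0$. Lemma 5 provides the lower bound and the sign that prevent them from canceling in the total flux. Their strength, Eq. (23), is proportional to the probability $4\epsilon^2|B/W|^2$ that a wave penetrates the potential barrier of the black hole. Branch points accumulating at zero coupling are also familiar from the anharmonic oscillator [19].

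Two known results provide checks. Equation (20) agrees with the large-$l$ limit of the $O(\epsilon^2)$ term of the renormalized angular momentum [9]. For $l=m=2$, where $\delta=-107\epsilon^2/210+\cdots$, the factor $e^{2t\delta}$ gives the term $-\frac{1712}{105}v^6\ln v$ of the flux [5].

The divergence is slow, and it does not conflict with the success of 22PN waveforms [5,6]. As a rough guide only, $w_l$ reaches the ISCO at $l\approx29$, while the 22PN flux contains no multipole beyond $l=24$. Likewise, the variable (17) was chosen to allow a proof, and we do not claim that it competes with the resummations of Refs. [7,8] at the orders now available. Explicit error constants, and a convergence proof for those resummations that is uniform in $l$, remain to be found.
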